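\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\kk{\mathbf k}
\newcommand\Hlf{H^{\rm lf}}
\newcommand\Img{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{flushleft}
{\Large\bf Regularizable cycles of a Selberg type integral,
counted by cutting the plane}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.} We give a short proof of the formula of Mimachi and
Yoshida for the dimension of the space of regularizable cycles of a
resonant Selberg type integral. Two ways of cutting the plane present
this space as the cokernel of an injective map between vector spaces
with explicit bases. The proof allows any resonance at the finite
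singular points, and it makes explicit a sign convention on which the
formula depends.

\section{Introduction and Main results}

Integrals of the form
\begin{equation}\label{int}
\int_\gamma\ \prod_{1\le i<j\le m}(x_i-x_j)^g
\prod_{i=1}^m\prod_{j=1}^n(x_i-z_j)^{\lambda_j}\,dx_1\cdots dx_m
\end{equation}
give conformal blocks \cite{V} and representations of the
Iwahori--Hecke algebra \cite{Mi}. For generic exponents it does not
matter whether the twisted cycle $\gamma$ is required to be compact.
For resonant exponents it does, and Mimachi and Yoshida \cite{MY}
counted the locally finite cycles that can be made compact. Our aim is
to obtain their count by an elementary argument.

Let $m\ge1$ and $n\ge2$, and fix distinct points $z_1,\dots,z_n\in\C$.
Put
$$
X=\{x\in\C^m\mid x_i\ne x_j\ (i\ne j),\ \ x_i\ne z_j\ (\text{all }i,j)\},
$$
and let $\mathcal L$ be the local system on $X$ spanned by the branches
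of the integrand of \eqref{int}. The regularizable cycles are the
elements of the image of
$$
\iota:H_m(X,\mathcal L)^{S_m}\longrightarrow \Hlf_m(X,\mathcal L)^{S_m}.
$$

To speak of invariants, one has to lift the action of $S_m$ to
$\mathcal L$. For $m\ge2$ there are two lifts, which differ by the sign
character, and we treat both. Each makes $\mathcal L$ descend to a local
system $L$ on $Y=X/S_m$, and identifies $\iota$ with the natural map
$H_m(Y,L)\to\Hlf_m(Y,L)$. The monodromy of $L$ is $a_j$ when one point
goes counterclockwise around $z_j$, and $-q$ when two neighbouring
points are exchanged counterclockwise, where
$$
a_j=e^{2\pi\sqrt{-1}\,\lambda_j},\qquad q=\pm e^{\pi\sqrt{-1}\,g}.
$$
The sign of $q$ records the lift; for $m=1$ either sign may be taken.

Put $\lambda_\infty=-\sum_j\lambda_j-(m-1)g$. As in \cite{MY}, we always
exclude resonance at infinity and on the diagonals:
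\begin{equation}\label{nonres}
k\lambda_\infty+\binom k2g\notin\Z\quad(1\le k\le m),\qquad
\binom k2g\notin\Z\quad(2\le k\le m).
\end{equation}
(Under this condition the excluded case $n=1$ is trivial: the proof of
Proposition 1 below shows that both homology groups vanish.)
Let $d_j$ be the least positive integer $d$ with $a_jq^{d-1}=1$. If there
is none, put $d_j=\infty$ and $t^{d_j}=0$.

\begin{thm}
Under \eqref{nonres}, the dimension of $\Img\iota$ is the coefficient of
$t^m$ in
$$
\frac{(1-t^{d_1})\cdots(1-t^{d_n})}{(1-t)^{n-1}}.
$$
\end{thm}

The further hypotheses of \cite{MY} are that, for some $0\le r\le n$,
\begin{gather}
2\lambda_j+g\in\Z\quad(j\le r),\qquad
2\lambda_j+g\notin\Z\quad(j>r),\label{res}\\
k\lambda_j+\binom k2g\notin\Z\qquad
(1\le j\le n;\ k=1\text{ or }3\le k\le m).\label{others}
\end{gather}
By \eqref{res} we have $a_jq=\pm1$ for $j\le r$. Let $r'$ be the number
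of these $j$ for which $a_jq=1$.

\begin{thm}[Mimachi--Yoshida]
Under \eqref{nonres}, \eqref{res} and \eqref{others},
\begin{equation}\label{3F2}
\dim\Img\iota=\binom{n+m-2}{m}\,{}_3F_2\left(
\begin{array}{c}-r',\ \frac{-m}2,\ \frac{-m+1}2\\[5pt]
\frac{-n-m+2}2,\ \frac{-n-m+3}2\end{array};\,1\right),
\end{equation}
where the series terminates at the index $[m/2]$. This number is
$\binom nm-\binom n{m-1}$ if $r'=n$, and $\binom{n-1}m$ if $r'=n-1$.
\end{thm}

In \cite{MY} the lift is not specified, and the formulas are written with
$r$. The last step in the proof of Lemma 3 there takes the local
two-dimensional cycle at each resonant $z_j$ to be symmetric, which
amounts to $a_jq=1$. With this tacit convention $r'=r$, and Theorem 2 is
exactly Theorems 1 and 2 of \cite{MY}. The convention is met by one of
the lifts whenever the integers $2\lambda_j+g$ $(j\le r)$ have the same
parity. This includes the Hecke algebra case $\lambda_j=-g/2$, with
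$q=e^{\pi\sqrt{-1}\,g}$. For mixed parities the change from $r$ to $r'$
is necessary. For example, take $m=r=2$, $n=3$, $\lambda_1=-g/2$ and
$\lambda_2=(1-g)/2$, with $g$ and $\lambda_3$ generic. For either lift
$r'=1$ and the dimension is $2$, whereas the formula with $r$ gives $1$.
\medskip

The proof in \cite{MY} finds the kernel of $\iota$ by a blow-up and a
Mayer--Vietoris recursion, and it relies on the vanishing theorem of
\cite{C} and on the two-variable case \cite{MOY}. Another approach
describes $\iota$ through the quantum group $U_q(sl_2)$
\cite{SV}\cite{V}\cite{FW}\cite{Ma}. It was carried out at roots of unity
by Godfard \cite{G}, whose work is the closest to ours; see \cite{BBM}
for a de Rham counterpart. Theorem 1 is the answer that this theory leads
one to expect, and what we offer is the proof, which uses none of these
results.

The ingredients have the following sources. Cells on arcs between the
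punctures, their dual basis, and the collapse of two nested loops onto an
arc are in Bigelow \cite[\S\S3--5]{B}. Nested loops go back to \cite{FW},
and cells on rays are used in \cite{Ma}\cite{G}. The numbers $c_j(s)$
below are the familiar structure constants of dual Verma modules.
Rotation is the usual mechanism behind vanishing theorems such as
\cite{Ko}\cite{C}. The simplification is that rotation reduces the whole
computation to a complex with two terms, after which a leading-term
argument replaces both the recursion and the representation theory.

\section{Proof of Theorem 1}

Coefficients are in $L$ unless otherwise indicated. We use three standard
properties of locally finite homology \cite[Ch.~V]{Br}: invariance under
proper homotopy, Poincar\'e--Lefschetz duality, and the exact sequence
\begin{equation}\label{les}
\cdots\to\Hlf_p(A)\to\Hlf_p(Z)\to\Hlf_p(Z\setminus A)
\to\Hlf_{p-1}(A)\to\cdots
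\end{equation}
of a closed subset $A\subset Z$. Every cell is given an orientation and a
nonzero section of the local system. These choices will not matter, and
$\doteq$ denotes equality up to a nonzero factor.

After an orientation-preserving homeomorphism, we may replace $\C$ by the
disc $\Delta=\{|x|<n+1\}$ and assume that
$$
z_j=j\sqrt{-1}\quad(j<n),\qquad z_n=-1.
$$
Let $\Sigma$ and $\overline\Sigma$ be the open and the closed disc with
these points removed. Write $C_k(S)$ for the space of $k$-element subsets
of $S$. Then $Y=C_m(\Sigma)$ is the interior of the oriented manifold
with boundary $\overline Y=C_m(\overline\Sigma)$, to which $L$ extends.

We need three kinds of curves.
\begin{itemize}
\item The \emph{edge} $\tau_j$ $(j<n)$ is the open segment from $z_n$ to
$z_j$.
\item The \emph{ray} $\rho_j$ $(j\le n)$ is $(z_j+\R_{>0})\cap\Delta$.
\item The \emph{hairpins} around $\rho_j$ are the arcs formed by the
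points of $\overline\Delta$ at distance $\e_1,\dots,\e_m$ from
$z_j+\R_{\ge0}$. Here $0<\e_1<\dots<\e_m$ are small.
\end{itemize}
The hairpins are disjoint from each other and from the rays. For $j<n$, a
hairpin around $\rho_j$ crosses $\tau_j$ once, transversally, and meets
no other edge.

For $\kk=(k_1,\dots,k_n)\in\Z_{\ge0}^n$ put $|\kk|=\sum k_j$. We define
three cells of dimension $|\kk|$ in $C_{|\kk|}(\overline\Sigma)$ by
placing, for every $j$,
\begin{center}
\begin{tabular}{ll}
$\tau_\kk$: & $k_j$ points on $\tau_j$ (defined only when $k_n=0$),\\
$e_\kk$: & $k_j$ points on $\rho_j$,\\
$\gamma_\kk$: & one point on each of the first $k_j$ hairpins around
$\rho_j$.
\end{tabular}
\end{center}
When $|\kk|=m$, each of them, intersected with $Y$, is a locally finite
cycle in $Y$.
\medskip

Let $S$ be $\Sigma$ or $\overline\Sigma$. Let $G\subset S$ be a closed
subset such that $U=S\setminus G$ is homeomorphic to an open disc, or to
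an open or half-open annulus. The configurations with exactly $k$ points
in $U$ form the stratum
$$
Z_k=C_k(U)\times C_{m-k}(G)\subset C_m(S).
$$
Rotating $U$ through a full turn, with the points of $G$ held fixed,
moves each point of $Z_k$ along a loop.

\begin{lem}
Suppose that, for each $k$ with $l<k\le m$, the monodromy along these
loops is a constant $\mu_k\ne1$. Then the inclusion of the closed set
$Z_0\cup\dots\cup Z_l$ in $C_m(S)$ is an isomorphism on $\Hlf_*$.
\end{lem}

\begin{proof}
The rotation is a proper homotopy from the identity of $Z_k$ to itself,
and parallel transport along it is multiplication by $\mu_k$. So $\mu_k$
acts as the identity on $\Hlf_*(Z_k)$, and this group is zero for $k>l$.
By \eqref{les}, adding the strata $Z_{l+1},\dots,Z_m$ one at a time does
not change $\Hlf_*$.
\end{proof}

We first cut along the edges.

\begin{prop}
We have $\Hlf_p(Y)=0$ for $p\ne m$. The space $\Img\iota$ is spanned by
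the classes $\gamma_\kk$ with $|\kk|=m$.
\end{prop}

\begin{proof}
Let $G$ be the union of the edges. Its closure is a tree containing all
the $z_j$, so $U$ is an annulus. In a full turn, each of the $k$ points
of $U$ goes once around every $z_j$ and around the $m-k$ points of $G$,
and each pair of points of $U$ makes a full twist. Hence
$\mu_k=e^{2\pi\sqrt{-1}\,\theta_k}$ with
$$
\theta_k=k\sum_j\lambda_j+k(m-k)g+\binom k2g
=-k\lambda_\infty-\binom k2g .
$$
By \eqref{nonres}, Lemma 1 applies with $l=0$. It does so for both
choices of $S$, and for the dual system $L^\vee$ as well as for $L$. Now
$Z_0$ is the disjoint union of the open $m$-cells $\tau_\kk$. This proves
the first assertion. It also shows that the $\tau_\kk$ form a basis of
both $\Hlf_m(\overline Y,L^\vee)$ and $\Hlf_m(Y,L^\vee)$, so that
restriction from the first group to the second is bijective.

By duality, the transpose of this restriction is the first arrow in the
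factorization
$$
\iota:\ H_m(Y)\longrightarrow H_m(\overline Y,\partial\overline Y)
\longrightarrow\Hlf_m(Y).
$$
So the first arrow is bijective, and $\Img\iota$ is the image of the
second. Each $\gamma_\kk$ is a compact cube with boundary in
$\partial\overline Y$, and thus defines a class in the middle group. If
$k_n=0$, this cube meets $\tau_\kk$ transversally in one point and meets
no other $\tau_{\kk'}$. Hence the $\gamma_\kk$ with $k_n=0$ are, up to
nonzero factors, the basis of $H_m(\overline Y,\partial\overline Y)$ dual
to the $\tau_\kk$.
\end{proof}

Next we cut along the rays. The only computation needed is Lemma 3 of
Section 4. It says that when a point falls onto $\rho_j$ from both sides,
and $s$ points already lie on $\rho_j$, the boundary coefficient is, up
to a nonzero factor,
$$
c_j(s)=(1+q+\dots+q^s)(1-a_jq^s).
$$
For $1\le s<m$, condition \eqref{nonres} gives $q^{s(s+1)}\ne1$, so
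neither $q^s$ nor $q^{s+1}$ is $1$. Thus the first factor of $c_j(s)$ is
nonzero, and $1,q,\dots,q^{m-1}$ are distinct. Therefore
\begin{equation}\label{zero}
\text{for }0\le s<m,\qquad c_j(s)=0\iff s=d_j-1.
\end{equation}

Let $P_p$ be the vector space with basis $\{e_\kk\mid|\kk|=p\}$. Let
$Q_p\subset P_p$ be spanned by those $e_\kk$ for which $k_j<d_j$ for all
$j$. Write $\mathbf 1_j$ for the $j$-th unit vector of $\Z^n$.

\begin{prop}
There is an exact sequence
$$
0\longrightarrow P_{m-1}\overset{\partial}{\longrightarrow}P_m
\longrightarrow\Hlf_m(Y)\longrightarrow0,
$$
in which each $e_\kk\in P_m$ is sent to its homology class, and
\begin{equation}\label{bd}
\partial e_\kk=\sum_{j=1}^n u_{j,\kk}\,c_j(k_j)\,e_{\kk+\mathbf 1_j}
\qquad\text{with all }u_{j,\kk}\ne0.
\end{equation}
\end{prop}

\begin{proof}
Let $S=\Sigma$ and let $G$ be the union of the rays. Then $U$ is a slit
disc, homeomorphic to an open disc. A full turn is a full twist of $k$
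points, so $\mu_k=(-q)^{k(k-1)}$. This differs from $1$ for
$2\le k\le m$ by \eqref{nonres}, and Lemma 1 gives
$\Hlf_*(Y)=\Hlf_*(Z_0\cup Z_1)$.

The stratum $Z_0$ is the disjoint union of the $m$-cells $e_\kk$ with
$|\kk|=m$. The stratum $Z_1$ is the disjoint union of the $(m+1)$-cells
$U\times e_\kk$ with $|\kk|=m-1$. So \eqref{les} becomes
$$
0\to\Hlf_{m+1}(Y)\to P_{m-1}\overset{\partial}{\to}P_m\to\Hlf_m(Y)\to0,
$$
and $\Hlf_{m+1}(Y)=0$ by Proposition 1. The faces of $U\times e_\kk$ in
$Y$ are the cells $e_{\kk+\mathbf 1_j}$, and Lemma 3 gives their
coefficients.
\end{proof}

\begin{prop}
The space $\Img\iota$ is the image of $Q_m$ in $\Hlf_m(Y)$.
\end{prop}

\begin{proof}
Starting from $\gamma_\kk$, we move the points from the hairpins to the
rays one at a time, innermost first. Suppose that $s$ points have been
moved to $\rho_j$. Write the current cell as $h\times B$, where $h$ is
the innermost occupied hairpin around $\rho_j$ and $B$ is the cell of the
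other $m-1$ points. Let $W$ be the open $2$-cell between $h$ and
$\overline{\rho_j}$.

The cell $W\times B$ has two faces in $Y$. One is $h\times B$, with a
nonzero coefficient. The other is the cell $B^+$ obtained from $B$ by
putting one more point on $\rho_j$. By Lemma 3 we get
$h\times B\doteq c_j(s)B^+$ in $\Hlf_m(Y)$. After $m$ such steps,
$$
\gamma_\kk\doteq\Bigl(\prod_{j=1}^n\prod_{s=0}^{k_j-1}c_j(s)\Bigr)e_\kk
\qquad\text{in }\Hlf_m(Y).
$$
By \eqref{zero}, the product is nonzero exactly when $k_j<d_j$ for all
$j$. Now apply Proposition 1.
\end{proof}

It remains to see which of the relations $\partial v$ lie in $Q_m$.

\begin{lem}
For $v\in P_{m-1}$, we have $\partial v\in Q_m$ if and only if
$v\in Q_{m-1}$.
\end{lem}

\begin{proof}
Since $c_j(d_j-1)=0$, formula \eqref{bd} shows that
$\partial Q_{m-1}\subset Q_m$.

Suppose that $v\notin Q_{m-1}$. Then, for some $j$, a vector $e_\kk$ with
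$k_j\ge d_j$ occurs in $v$. Fix this $j$, and choose such an $e_\kk$ with
$k_j$ maximal. By maximality, no other term of $v$ contributes to the
coefficient of $e_{\kk+\mathbf 1_j}$ in $\partial v$. That coefficient is
therefore a nonzero multiple of $c_j(k_j)$, which is nonzero by
\eqref{zero}. Hence $\partial v\notin Q_m$.
\end{proof}

Propositions 2 and 3 and Lemma 2 give
$$
\Img\iota\cong Q_m/(Q_m\cap\partial P_{m-1})=Q_m/\partial Q_{m-1}.
$$
As $\partial$ is injective, $\dim\Img\iota=\dim Q_m-\dim Q_{m-1}$. This
is the coefficient of $t^m$ in
$$
(1-t)\sum_{p\ge0}(\dim Q_p)\,t^p
=(1-t)\prod_{j=1}^n\frac{1-t^{d_j}}{1-t},
$$
and Theorem 1 follows.

\section{Proof of Theorem 2}

If $a_jq^{k-1}=1$, then taking the $k$-th power gives
$k\lambda_j+\binom k2g\in\Z$. So \eqref{res} and \eqref{others} imply
that $d_j=2$ for the $r'$ indices with $a_jq=1$, and that $d_j>m$ for all
the others. By Theorem 1, $\dim\Img\iota$ is the coefficient of $t^m$ in
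\begin{equation}\label{gen}
\frac{(1-t^2)^{r'}}{(1-t)^{n-1}}.
\end{equation}
For $r'=n$ this function is $(1-t)(1+t)^n$, and for $r'=n-1$ it is
$(1+t)^{n-1}$. This gives the two special values.

In general, put $N=n+m-2$ and $(c)_s=c(c+1)\cdots(c+s-1)$. The
coefficient of $t^m$ in \eqref{gen} is
$$
\sum_{s=0}^{[m/2]}(-1)^s\binom{r'}s\binom{N-2s}{m-2s}
=\binom Nm\sum_{s=0}^{[m/2]}\frac{(-r')_s}{s!}\,
\frac{(-m)_{2s}}{(-N)_{2s}}.
$$
Since $(c)_{2s}=4^s(\frac c2)_s(\frac{c+1}2)_s$, the last sum is the
series in \eqref{3F2}.

\section{A Key Lemma}

Let $B$ be a cell in $C_{m-1}(\Sigma)$ obtained by placing prescribed
numbers of points on the rays, $s$ of them on $\rho_j$, and one point on
each of some hairpins. Let $B^+\subset Y$ be the cell obtained from $B$
by putting one more point on $\rho_j$. Let $W\subset\Sigma$ be an open
$2$-cell that misses the rays and the occupied hairpins, and that
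contains all points of $\Delta\setminus\overline{\rho_j}$ sufficiently
close to $\overline{\rho_j}$.

\begin{lem}
The coefficient of $B^+$ in the boundary of $W\times B$ is a nonzero
multiple of
$$
c_j(s)=(1+q+\dots+q^s)(1-a_jq^s).
$$
\end{lem}

\begin{proof}
Fix $y\in B^+$, and number its points on $\rho_j$ as $y_0,\dots,y_s$ from
right to left. The point $x$ that moves off into $W$ can be any $y_i$,
and it can leave the ray upwards or downwards. So near $y$ the cell
$W\times B$ consists of $2s+2$ half-balls $D_i^{\rm up}$ and
$D_i^{\rm down}$ with the common face $B^+$. Each contributes to the
coefficient the limit at $y$ of the section of $L$, multiplied by the
sign of the orientation that it induces on $B^+$.

Let $x$ travel leftwards above the ray, around $z_j$, and rightwards
below the ray. This visits the half-balls in the order
$$
D_0^{\rm up},\ \dots,\ D_s^{\rm up},\ D_s^{\rm down},\ \dots,\
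D_0^{\rm down}.
$$
The section is single-valued on $W\times B$. Hence two successive limits
differ by the monodromy along the loop at $y$ that passes from one
half-ball to the next through $W\times B$.

From $D_i^{\rm up}$ to $D_{i+1}^{\rm up}$, the point $x$ passes above its
left neighbour, which slides to the right. This is a counterclockwise
exchange, with monodromy $-q$. It also transposes two coordinates of
$B^+$, which reverses the induced orientation. So the contribution is
multiplied by $q$.

From $D_{i+1}^{\rm down}$ to $D_i^{\rm down}$, the point $x$ passes below
its right neighbour. This exchange is also counterclockwise, so the
factor is again $q$.

From $D_s^{\rm up}$ to $D_s^{\rm down}$, the point $x$ encircles $z_j$
and no other point, with monodromy $a_j$. It arrives on the opposite side
of the ray, which reverses the induced orientation. So the factor is
$-a_j$.

The contributions are therefore proportional to
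$$
1,\ q,\ \dots,\ q^s,\ -a_jq^s,\ -a_jq^{s+1},\ \dots,\ -a_jq^{2s},
$$
and the sum of these numbers is $c_j(s)$.
\end{proof}

\end{document}
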